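\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{The size and shape of the trees in Hastings--Levitov aggregates grown on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary Hastings--Levitov process is an off-lattice model of Diffusion Limited Aggregation on a line. Its dimension is known to be $D=3/2$, in the sense that a tree of height $h$ holds of the order of $h^{3/2}$ particles. We replace this order of magnitude by exact laws, valid for slits, discs and other symmetric particles. The fraction of trees with exactly $n$ particles is $An^{-4/3}[1+O(n^{-2/3}\log n)]$, and their mean height is asymptotic to $Bn^{2/3}$, with $A$ and $B$ in closed form. After rescaling, such a tree fills uniformly a region of unit area bounded by two Brownian paths. Proofs are included.
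\end{abstract}

\maketitle

In diffusion limited aggregation (DLA) a cluster grows by capturing random walkers one at a time \cite{WS}. When the seed is a line the deposit is a forest of competing trees, and two questions have been asked about it since 1983: how high is a tree with $n$ particles \cite{Mea83}, and how many such trees are there \cite{RV}? Procaccia and Procaccia \cite{PP} answered the first at the level of exponents, for the stationary Hastings--Levitov$(0)$ process of Berger, Procaccia and Turner \cite{BPT}. A tree that survives until time $t$ has a height of order $t$ and a mass of order $t^{3/2}$, whence $D=3/2$. The fluctuations of the front have since been shown to be logarithmic \cite{BP}. Extending work of Norris and Turner \cite{NT}, Chen, Li, Procaccia and Zong \cite{CLPZ} proved that the whole forest converges to the Brownian web, and Zong \cite{Zong} obtained rates for the flow and for finitely many branches. These results on the line concern slit particles. They do not determine the frequency or the geometry of the trees of a given mass, since a scaling limit does not distinguish $n$ from $n+o(n)$.

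In this paper we answer both questions for this model, with exact amplitudes and for general particles. The particle enters only through its harmonic measure $b$, a velocity $v$ and a variance $\sigma^2$, all defined below. Let $N$ be the final number of particles in a typical tree and $H$ its height. We prove that as $n\to\infty$
\begin{equation}\label{size}
\boxed{\ \pr(N=n)=A\,n^{-4/3}\big[1+O(n^{-2/3}\log n)\big],\qquad A=\frac{b}{(9\sigma^2)^{1/3}\,\Gamma(1/3)}\ }
\end{equation}
and
\begin{equation}\label{mean}
\boxed{\ \ev(H\mid N=n)\sim B\,n^{2/3},\qquad B=3^{4/3}\,\frac{\Gamma(2/3)^2}{\Gamma(1/3)^2}\,\frac{v}{\sigma^{2/3}}\ }
\end{equation}
For the unit slits of Ref.~\cite{PP}, $A\approx0.326$ and $B\approx1.578$.

Equation~(\ref{mean}) comes from a limit theorem for the entire tree. Condition on $N=n$, divide horizontal distances from the root by $n^{1/3}$, and divide heights by $vn^{2/3}$. Then the set of particle positions converges in law, in the Hausdorff distance, to
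\begin{equation}\label{shape}
\Omega=\{(x,t):\ 0\le t\le\zeta,\ |x-W_t|\le \mathsf e_t/2\},
\end{equation}
and jointly their empirical measure converges to the area measure on $\Omega$. Here $\mathsf e$ is an excursion, of duration $\zeta$, of a Brownian motion with variance $2\sigma^2$ per unit time, conditioned to have unit area. The process $W$ is an independent Brownian motion with variance $\sigma^2/2$. All the moments of the height converge as well. With $\mathcal A$ the area under a standard Brownian excursion of unit duration,
\begin{equation}\label{moments}
\ev(H^p\mid N=n)\sim \frac{v^p}{(2\sigma^2)^{p/3}}\,\frac{\ev\mathcal A^{(1-2p)/3}}{\ev\mathcal A^{1/3}}\;n^{2p/3},\qquad p>0 .
\end{equation}
If the trees are selected by height instead, then as $h\to\infty$
\begin{equation}\label{height}
\pr(H>h)\sim b\sqrt{\frac{v}{\pi\sigma^2h}},\qquad\text{and given $H>h$,}\quad \frac{N}{H^{3/2}}\Rightarrow\frac{\sqrt2\,\sigma}{v^{3/2}}\,\mathcal A .
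\end{equation}

The exponent $4/3$ is familiar from directed lattice models whose clusters are bounded by two independent random walks \cite{DR}. Integrated laws like (\ref{height}) were proved for a drainage network by Roy, Saha and Sarkar \cite{RSS}, and the Brownian functionals that appear here were computed by Kearney and Majumdar \cite{KM}. In our case the two boundaries of a tree interact at all distances and never meet, and every particle that is counted moves both of them. The main new step is the resolvent bound (\ref{ritt}), which allows us to fix the mass to within one particle. Throughout, $c$ and $C$ are positive constants that may depend on the particle and change from line to line.

We begin with the iterated conformal maps of Hastings and Levitov \cite{HL}. The particle $K$ is either the slit $[0,i]$, or the closed region bounded by a rectifiable Jordan curve in the upper half plane which is symmetric about the imaginary axis and touches the real axis only at $0$. Let
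\[
\phi(\omega)=\omega+\psi(\omega),\qquad \psi(\omega)=-\beta/\omega+O(\omega^{-3}),
\]
map the upper half plane onto the upper half plane minus $K$. The preimage of the boundary of $K$ is an interval $[-b/2,b/2]$. One has $|\psi(\omega)|\le C/(1+|\omega|)$, and by rectifiability $\int|\psi'(x+iy)|dx\le C$ for all $y>0$ \cite{Pom}. For real $x\neq0$ write $\phi^{-1}(x)=x+u(x)$. The representation $\psi(\omega)=\pi^{-1}\int\im\phi(s)\,(s-\omega)^{-1}ds$ shows that $\phi'>1$ on the real axis outside $[-b/2,b/2]$. Together with the expansion at infinity, this shows that $u$ is odd and that for $x>0$
\begin{equation}\label{u}
u(0+)=b/2,\qquad -1<u'<0,\qquad |u'|\le Cu^2,\qquad u(x)=\beta/x+O(x^{-3}).
\end{equation}
The remaining constants are
\[
v=\pi\beta,\qquad \sigma^2=\int_{-\infty}^\infty u(x)^2dx .
\]
For the slit $\phi(\omega)=\sqrt{\omega^2-1}$ and $(b,v,\sigma^2)=(2,\pi/2,4/3)$. For a disc of unit radius $\phi^{-1}(\omega)=\pi\coth(\pi/\omega)$ and $(b,v,\sigma^2)=(2\pi,\pi^3/3,8\pi\sum_k k^{-3})$.

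Particles arrive at the points $(x,t)$ of a Poisson process $\Pi$ of unit intensity. The map $F_t$ is the limit as $\Lambda\to\infty$ of the composition of the maps $x+\phi(\cdot-x)$ over the points in $[-\Lambda,\Lambda]\times(0,t]$, with the earliest outermost. At each point the preimage $X$ of a boundary point jumps by $u(X-x)$. The value $F_t(\omega)$ is found by going through the points backwards in time, with jumps $\psi(Z-x)$. Writing $\tilde\Pi=\Pi-dx\,dt$, the limiting equations are
\begin{equation}\label{flows}
X_t=X_0+\int_0^t\!\!\int u(X_{s-}-x)\,d\tilde\Pi,\qquad
Z_t=\omega+ivt+\int_0^t\!\!\int\psi(Z_{s-}-x)\,d\tilde\Pi ,
\end{equation}
and $F_t(\omega)$ has the law of $Z_t$. The drift $iv$ is the limit of $\int_{-\Lambda}^\Lambda\psi(\omega-x)dx$, by Cauchy's theorem.

For slits the limit was constructed in \cite{BPT}. In general, both $f=u$ and $f=\psi$ satisfy $\int|f(\omega-x)-f(\omega'-x)|dx\le C|\omega-\omega'|$. Compare two windows $\Lambda<\Lambda'$ until the path for the smaller one exceeds $\sqrt\Lambda$ in modulus. Until then its drift and variance rate are bounded, so this happens before a fixed time with probability $O(1/\Lambda)$. The points with $\Lambda<|x|\le\Lambda'$ contribute a drift $O(\Lambda^{-1/2})$ and a variance $O(1/\Lambda)$. By Gronwall's inequality the mean uniform distance between the stopped paths is $O(\Lambda^{-1/2})$. This gives convergence in probability, and the same inequality gives uniqueness in (\ref{flows}).

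The particle that arrives at $(x,t)$ occupies $F_{t-}(x+K)$. Its position is $F_{t-}(x+\omega_0)$, where $\omega_0\ne0$ is any fixed point of $K$, such as the tip of the slit or the center of the disc. The height of a tree is the largest imaginary part of these positions. A particle is a root if its foot $F_{t-}(x)$ is real. A real $Z$ leaves the axis, for good, when a Poisson point falls within $b/2$ of it. A particle is therefore a root with probability $e^{-bt}$, and there are $1/b$ trees per unit length.

A typical tree is one sampled uniformly among the roots, that is, from their Palm distribution. By the Mecke formula \cite{LP} its root arrives at an exponential time of mean $1/b$, and the later points form a Poisson process independent of the past. We move the origin of $(x,t)$ to this arrival. The preimage of the tree is then the interval $[X_t^-,X_t^+]$, where $X^\pm$ solve (\ref{flows}) from $\pm b/2$, and the tree receives exactly the Poisson points that fall in this interval. This is clear in a finite window, and it passes to the limit because almost surely no point falls on an endpoint. Denote these arrivals by $(x_k,t_k)$, $k\ge1$, with $x_0=t_0=0$ for the root and $t_k=\infty$ for $k\geq N$. Let $N_t$ count the arrivals in $(0,t]$, and let $T=t_{N-1}$ be the time of the last one.

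Our first task is to locate the particles in the physical plane. We use the bootstrap of \cite{BP}, for all moments. The martingale in the equation for $Z$ has bounded jumps and variance rate at most $C/(1+\im Z)$. For $p\ge2$ the Burkholder--Rosenthal inequality gives
\[
\|Z_t-\omega-ivt\|_p^2\le C_p\Big(1+\int_0^t\big\|(1+\im Z_s)^{-1}\big\|_{p/2}\,ds\Big).
\]
The right side is at most $C_p(1+t)$, so $\pr(\im Z_s<vs/2)$ decays faster than any power of $s$. The integrand is therefore at most $C_p/(1+s)$, and $\|F_t(\omega)-\omega-ivt\|_p^2\le C_p\log(2+t)$ uniformly in $\omega$.

Let $F_*$ be the map just before the root arrived. It is independent of the later points, and by the Cauchy--Schwarz inequality $\ev|F_*(\omega)-\omega|^p\le C_p\int_0^\infty e^{-bt/2}(1+t)^pdt$ for every $\omega$. The root sits at $\xi_0=F_*(\omega_0)$, and the $k$th arrival at $\xi_k=F_*\circ\phi\circ F_{t_k-}(x_k+\omega_0)$. It follows that
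\begin{equation}\label{Xi}
\Xi=\sup_{k<N}\frac{|\xi_k-x_k-ivt_k|}{(1+t_k)^{1/4}}\quad\text{has finite moments of all orders.}
\end{equation}
Indeed, the fourth moment of $X^\pm_t$ gives $\pr(X_t^-<x<X_t^+)\le C(1+|x|/\sqrt{1+t})^{-4}$. Bound $\Xi^p$ by the sum over $k$, and apply the Mecke formula and the Cauchy--Schwarz inequality. The result is $\ev\,\Xi^p\le C_p+C_p\int_0^\infty(1+t)^{1/2-p/4}\log^{p/2}(2+t)\,dt$, which is finite for $p>6$.

We turn to the harmonic measure of the tree, $Y_t=X_t^+-X_t^-$, which is the rate at which it gains particles. We write $\pr_y$ for the process started from $Y_0=y$, so that $\pr=\pr_b$. When $Y=y$, a Poisson point at $X^-+x$ changes $Y$ by
\[
\Delta(y,x)=u(x)+u(y-x).
\]
By (\ref{u}), $|\Delta|\le b$. For an arrival, $0<x<y$, one has $\Delta>0$ and $y+\Delta\ge b$. For the other points $-y<\Delta<0$. Moreover $\int\Delta\,dx=0$ and $\int|\Delta|dx=4\int_0^yu\le C\log(1+y)$. Thus $Y$ is a nonnegative martingale, as in \cite{NT,BPT}.

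The covariance rate of the two endpoints is $\varrho(y)=\int u(x)u(x+y)dx$, which by symmetry is twice the integral over $x>-y/2$. For large $y$ replace $u(x+y)$ there by $\beta/(x+y)$, and use that $u$ is odd and that $xu(x)-\beta$ is integrable. This gives
\[
\varrho(y)=2\beta^2\Big[\int_{y/2}^\infty\frac{dx}{x(x+y)}-\int_0^{y/2}\frac{2\,dx}{y^2-x^2}\Big]+O(y^{-2}).
\]
Both integrals equal $(\log3)/y$. Hence, as $y\to\infty$,
\begin{equation}\label{jumps}
\int\Delta^2dx=2\sigma^2-2\varrho(y)=2\sigma^2+O(y^{-2}),\qquad \int\Delta^3dx=6\int u(x)^2u(y-x)dx=O(y^{-1}).
\end{equation}

All our a priori bounds follow from one estimate of occupation times. With $\chi(y)=\min(y,1)$,
\begin{equation}\label{occ}
\ev_y\int_0^\infty\chi(Y_t)\,\mathbf 1\{j<Y_t\le j+1\}\,dt\le C\min(y,j+1),\qquad j=0,1,\dots
\end{equation}
To see this, let $f$ be the concave $C^1$ function with $f(0)=0$ that is linear up to $j$, has $f''=-1$ on $(j,j+1+b)$, and is constant afterwards. Then $0\le f(y)\le C\min(y,j+1)$. The drift $\int[f(y+\Delta)-f(y)-f'(y)\Delta]dx$ of $f(Y)$ is never positive. For $j<y\le j+1$ it is at most $-\frac12\int_0^yu^2\le-c\chi(y)$. Dynkin's formula now gives (\ref{occ}). In particular the martingale $Y$ tends to $0$.

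The probability that $Y$ ever exceeds $k^{1/3}$ is at most $yk^{-1/3}$. By (\ref{occ}), the mean number of arrivals while it is below this level is at most $Cyk^{2/3}$. Therefore
\begin{equation}\label{tailN}
\pr_y(t_k<\infty)\le Cy\,k^{-1/3},\qquad k\ge1 .
\end{equation}
Splitting at the same level gives
\begin{equation}\label{kac}
\ev_y\int_0^{t_k}\chi(Y_t)dt\le Ck^{2/3}\chi(yk^{-1/3})\le Ck^{2/3}\chi(y).
\end{equation}
Here the lower part is bounded by (\ref{occ}), and the upper part by $k^{-1/3}\ev_y\min(N-1,k)$ and (\ref{tailN}).

An arrival leaves $Y\ge b$, so $\pr_y(t_1<\infty)\le C\chi(y)$. With $T_k=\min(T,t_k)$ this implies $\pr_y(T_k>s)\le C\ev_y[\chi(Y_s);t_k>s]$. Write $\ev_yT_k^j=j!\int_{s_1<\dots<s_j}\pr_y(T_k>s_j)$ and integrate out $s_j,\dots,s_1$ in turn, using the Markov property and (\ref{kac}). We get $\ev_yT_k^j\le j!\,(Ck^{2/3})^j\chi(yk^{-1/3})$ for $j\geq1$. Consequently, for $\lambda,t\ge1$,
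\begin{equation}\label{tailT}
\pr_y(T_k>\lambda k^{2/3})\le C\chi(yk^{-1/3})\,e^{-c\lambda},\qquad \pr_y(T>t)\le Cy\,t^{-1/2}.
\end{equation}
The second bound follows from the first and (\ref{tailN}) with $k=\lfloor t^{3/2}\rfloor$.

To count particles exactly we observe $Y$ only at the arrivals. On the bounded Borel functions, with the supremum norm, define the contraction
\[
Qf(y)=\ev_y[f(Y_{t_1});\,t_1<\infty].
\]
If $q=(1-Q)\mathbf 1$, then $\pr_y(N=k+1)=Q^kq(y)$. We claim that
\begin{equation}\label{ritt}
\|(1-zQ)^{-1}\|\le \frac{C}{|1-z|}\qquad\text{for } |z|=1,\ z\ne1 .
\end{equation}
This is known in operator theory as Ritt's condition \cite{NZ}. Our proof, which is in the spirit of the Beurling--Kato criteria \cite{BGT}, shows that the value of $Y_{t_k}$ cannot reveal the phase of $z^k$.

A point of the spectrum of a contraction that lies on the unit circle is an approximate eigenvalue. It therefore suffices to prove $\|(1-zQ)w\|\ge c|1-z|\,\|w\|$. Suppose this fails, and put $m=\lceil1/|1-z|\rceil$. There is then a sequence of triples $(z,w,y)$ with
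\[
\|w\|=1,\qquad w(y)\to1,\qquad m\|w-zQw\|\to0 .
\]
We pass to subsequences freely. Set $w_k=w(Y_{t_k})$, with $w_k=0$ if $t_k=\infty$. For fixed $\lambda$ and any stopping index $k_*\le\lambda m$ we have $|\ev_y z^{k_*}w_{k_*}-w(y)|\le\lambda m\|w-zQw\|\to0$. Stop at the first $k$ with $\re(z^kw_k)\le0.9$, or at $\lfloor\lambda m\rfloor$ if that comes earlier. Since $\re(z^kw_k)\le1$ always, we obtain
\begin{equation}\label{phase}
\pr_y\big(\re(z^kw_k)\le0.9\ \text{ for some }k\le\lambda m\big)\to0 .
\end{equation}
If $y^3/m$ stayed bounded, (\ref{tailN}) would contradict (\ref{phase}) for large $\lambda$. So $y^3/m\to\infty$, and in particular $y\to\infty$.

Let $r$ satisfy $C_1/y\le r\le b/10$, with $C_1$ a large constant. For one of the signs $s=\pm1$, the set $E=\{y'\in[y+2r,y+3r]:s\re w(y')\le0\}$ has measure at least $r/2$. For either sign there are integers $0\le k_1<k_2\le Cm$, with $k_2-k_1\ge cm$, such that $s\re z^k\ge1/2$ for $k_1<k\le k_2$. If $|\arg z|\le\pi/3$, take one passage of $z^k$ through the relevant arc. Otherwise $m=1$ and a single $k\le6$ will do. If $Y_{t_k}\in E$ for such a $k$, then $\re(z^kw_k)\le\sqrt3/2<0.9$. By (\ref{phase}) the probability of such an arrival tends to zero.

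On the other hand, suppose the current value $y'$ of $Y$ is within $r$ of $y$. As $x$ runs over $(0,y')$, the jump $\Delta(y',x)$ takes every value between $2u(y'/2)$ and $b/2$, and so every value in $[r,4r]$. By (\ref{u}), $|\partial_x\Delta|\le C\Delta^2$. Arrivals that land in $E$ thus occur at a rate of at least $c|E|/r^2\ge c/r$. Let
\[
\Theta=\int_0^\infty\mathbf 1\{|Y_t-y|\le r,\ k_1\le N_t<k_2\}\,dt .
\]
Integrating the rate up to the first arrival of the kind just described, we see that its probability is at least $(c/r)\,\ev_y[\Theta;\text{ none occurs}]$. Hence $\Theta/r\to0$ in probability. We now choose $r$ so that this is false. The choice depends on $\tau=m/y$, the time needed for $m$ arrivals.

Suppose first that $\tau\to0$, and take $r=\lambda\tau$ with $\lambda$ large and fixed. Each of $X^\pm$ is a symmetric L\'evy process. Its jumps larger than $r$ have rate at most $C/r$, and the others have variance rate at most $Cr$. Thus $\pr_y(\sup_{s\le t}|Y_s-y|>r)\le Ct/r$. The count $N_t$ is a unit Poisson process run with the clock $\int_0^tY_sds$. With probability at least $1/2$ that Poisson process spends a time at least $cm$ in $[k_1,k_2)$ and reaches $k_2$ before time $Cm$. For large $\lambda$, with probability at least $3/4$, $Y$ stays within $r$ of $y$ up to time $2C\tau$. On both events together $\Theta\ge c\tau/2=cr/(2\lambda)$, a contradiction.

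Suppose next that $\tau$ is bounded below, and take $r=b/10$. Now $m\to\infty$ and $\tau=o(y^2)$. By Doob's inequality, $Y_t/y\to1$ and $N_t=yt+o(m)$ in probability, uniformly for $t\le C\tau$. So there is an interval $I=[\alpha_1\tau,\alpha_2\tau]$, with fixed $0<\alpha_1<\alpha_2$, throughout which $k_1\le N_t<k_2$ with probability tending to one. Also $\int(e^{i\vartheta\Delta}-1-i\vartheta\Delta)dx\to2\int(\cos\vartheta u-1)dx$ as $y\to\infty$. At bounded times, therefore, $Y_t-Y_0$ converges in law to a symmetric L\'evy process $L_t$. The jump sizes of $L$ fill $(-b/2,b/2)$, so for $t>0$ the law of $L_t$ charges every open interval.

If $\tau$ is bounded, it follows that the mean time in $I$ for which $|Y_t-y|\le r$ is bounded below. This time is at most $|I|$, so $\pr_y(\Theta\ge c)\ge c$. If $\tau\to\infty$, then $(Y_{\tau t}-y)/\sqrt\tau$ converges to a Brownian motion, by (\ref{jumps}) and the martingale central limit theorem \cite{EK}. With probability bounded below, $Y$ then crosses $y$ during the first half of $I$, and in doing so comes within $b$ of $y$. Apply the L\'evy approximation to the unit of time after the first such visit. It is uniform over the offsets in $[-b,b]$ by compactness, and again $\pr_y(\Theta\ge c)\ge c$. Every case gives a contradiction, and (\ref{ritt}) is proved.

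A Neumann series about the points of the circle, and the bound $1/(1-|z|)$ inside it, extend (\ref{ritt}) to a domain
\[
\mathcal D=\{z\ne1:\ |z|<1+\delta_0,\ |\arg(1-z)|<\pi/2+\delta_0\},\qquad 0<\delta_0<\pi/4 .
\]
We can now use the transfer theorem of Flajolet and Odlyzko \cite{FO}. It states that a function analytic in $\mathcal D$ which is $O(|1-z|^{\alpha}\,|\log|1-z||^{\alpha'})$ as $z\to1$ has Taylor coefficients $O(n^{-1-\alpha}\log^{\alpha'}n)$. Being a bound on a Cauchy integral, it holds for operators too. Applied to $(1-z)^j(1-zQ)^{-1}$ with $j=1,2$, it gives the standard consequences of Ritt's condition
\begin{equation}\label{smooth}
\|Q^{k-1}q\|\le C/k,\qquad \|Q^{k}q-Q^{k-1}q\|\le C/k^2,\qquad k\ge1 .
\end{equation}

To obtain the size distribution we need the singularity of $G=(1-zQ)^{-1}q$, which continues the generating function $\ev_yz^{N-1}$ to $\mathcal D$. Put $\theta=1-z$, with $|\theta|$ small, and $\kappa=(\theta/\sigma^2)^{1/3}$. We compare $G$ with its Brownian counterpart \cite{KM},
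\[
a(y)=\Ai(\kappa y)/\Ai(0),\qquad \sigma^2a''=\theta ya .
\]
Since $|\arg\kappa|<\pi/4$, the derivatives obey $|a^{(j)}(y)|\le C|\kappa|^je^{-|\kappa|y}$ for $j\le4$. Apply Dynkin's formula up to $t_1$, recalling that $a(Y_t)\to1$ if there is no arrival. It gives $q+zQa-a=f$, where
\[
f(y)=\ev_y\int_0^{t_1}\mathcal E(Y_t)\,dt,\qquad
\mathcal E(y)=\int[a(y+\Delta)-a(y)]\,dx-\theta\int_0^ya(y+\Delta)\,dx .
\]
Expand the first integrand to third order in $\Delta$, and the second to zeroth order. The leading terms $\sigma^2a''$ and $\theta ya$ cancel. Using (\ref{jumps}) and $\int|\Delta|dx\le C\log(1+y)$ we are left with
\[
|\mathcal E(y)|\le C|\kappa|^3\chi(y)\Big[\frac1{1+y}+|\kappa|\log(2+y)\Big]e^{-|\kappa|y}.
\]
Summing (\ref{occ}) over $j$ gives
\begin{equation}\label{green}
\sum_{k\ge0}Q^k|f|(y)\le\ev_y\int_0^\infty|\mathcal E(Y_t)|\,dt\le C\eta\,\chi(|\kappa|y),\qquad \eta=|\kappa|^2\log\frac1{|\kappa|}.
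\end{equation}

The difference $w=G-a$ solves $(1-zQ)w=f$. Let $z_0=1-|\theta|$ and $g=(1-z_0Q)^{-1}f$, so that $|g|$ is bounded by (\ref{green}). The resolvent identity can be written in two ways,
\[
w=g+(z-z_0)(1-zQ)^{-1}Qg=g+(z-z_0)(1-z_0Q)^{-1}Qw .
\]
Since $|z-z_0|\le2|\theta|$, the first form and (\ref{ritt}) give $\|w\|\le C\eta$. The second form and (\ref{tailN}) then give
\[
|w(b)|\le C\eta|\kappa|+C\eta|\theta|\sum_{k\ge1}z_0^{k-1}k^{-1/3}\le C\eta|\kappa| .
\]
As $\Ai''(0)=0$, we have shown that in $\mathcal D$
\[
G(b)=1-\frac{\gamma b}{\sigma^{2/3}}(1-z)^{1/3}+O\Big(|1-z|\log\frac1{|1-z|}\Big),\qquad
\gamma=-\frac{\Ai'(0)}{\Ai(0)}=\frac{3^{1/3}\Gamma(2/3)}{\Gamma(1/3)} .
\]
The coefficient of $z^{n-1}$ in $-(1-z)^{1/3}$ is $n^{-4/3}[1+O(1/n)]/(3\Gamma(2/3))$. By the transfer theorem the remainder contributes $O(n^{-2}\log n)$. This proves Eq.~(\ref{size}).

We next find the shape of a large tree, at first without fixing its mass. For a length $\ell\to\infty$ define the record of the tree to be its lifetime, boundaries and mass,
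\[
\mathcal X=\big(T/\ell^2;\ X^\pm_{\min(\ell^2t,T)}/\ell,\ N_{\ell^2t}/\ell^3,\ t\ge0\big),
\]
and compare records in the uniform distance. Let $\nu$ be It\^o's measure \cite{RY} on positive excursions $\mathsf e$ with variance $2\sigma^2$, normalized by $\nu(\sup\mathsf e>\epsilon)=1/\epsilon$, times the law of $W$. The corresponding record is $(\zeta;\,W\pm\mathsf e/2,\,\int_0^t\mathsf e)$, stopped at $\zeta$. Its final mass is the area $|\Omega|$ of the region (\ref{shape}). We claim that
\begin{equation}\label{ito}
\ell\,\ev\,\Phi(\mathcal X)\to b\,\nu(\Phi)
\end{equation}
for every bounded Lipschitz $\Phi$ that vanishes when the lifetime and the final mass are both below some positive threshold. By (\ref{tailN}) and (\ref{tailT}) the threshold is exceeded with probability $O(1/\ell)$. The claim is thus one of weak convergence of finite measures, and it extends as usual to bounded $\Phi$ of this kind that are only continuous $\nu$-almost everywhere.

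Let $S$ be the first time that $Y\ge\epsilon\ell$. The jumps are bounded, so optional stopping gives $\ell\,\pr(S<\infty)\to b/\epsilon$. The part of the tree before $S$ is small, because (\ref{occ}) gives
\[
\ev\min(S,T)\le C\epsilon\ell,\qquad \ev N_S=\ev\int_0^SY_t\,dt\le C\epsilon^2\ell^2 .
\]
To control its sideways motion let $M=(X^++X^-)/2$. The two endpoints have equal variance rates, so $M$ and $Y$ have zero covariance rate, and the drift of $YM^2$ is at most $\sigma^2Y+C\int|\Delta|dx\le CY$. The mean of $YM^2$ at any stopping time before $S$ is therefore at most $C\epsilon^2\ell^2$. Take the first time that $|M|\ge\delta\ell$. From then on $Y$ reaches $\epsilon\ell$ with probability at most $Y/(\epsilon\ell)$, so
\[
\pr\big(S<\infty,\ \sup\nolimits_{t\le S}|M_t|\ge\delta\ell\big)\le C\epsilon/(\delta^2\ell).
\]
Thus for small $\delta$, outside an event of probability $C_\delta\epsilon/\ell$, either $S=\infty$ and $\Phi=0$, or $S<\infty$ and the record before $S$ has size $O(\delta+\epsilon)$.

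After $S$, and until $Y$ falls below $\epsilon'\ell$, the endpoints are martingales with bounded jumps, variance rate $\sigma^2$ and covariance rate $\varrho(Y)\to0$. After rescaling they converge to independent Brownian motions \cite{EK}. The rescaled mass converges to the area between them, because $N_t-\int_0^tY$ has variance $O(\ell^3)$ over times of order $\ell^2$. In particular arrivals continue throughout this stage. By (\ref{tailN}), (\ref{tailT}) and Doob's inequality, the rest of the record is small in probability as $\epsilon'\to0$. Given $S<\infty$, the record after $S$ therefore converges to that of two Brownian motions started $\epsilon$ apart and stopped when they meet. This is also the law, under $\nu(\cdot\mid\sup\mathsf e>\epsilon)$, of the record after $\mathsf e$ reaches $\epsilon$. Letting $\ell\to\infty$, then $\epsilon\to0$, and then $\delta\to0$ proves (\ref{ito}).

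Under $\nu$ one has $\nu(\zeta>t)=(\pi\sigma^2t)^{-1/2}$ and $|\Omega|=\sqrt2\,\sigma\zeta^{3/2}\mathcal A$, with $\mathcal A$ independent of $\zeta$ \cite{RY}. By (\ref{Xi}), $|H-vT|\le\ell^{1/4}(1+T)^{1/4}$ outside an event of probability $o(1/\ell)$. Taking $h=v\ell^2$ in (\ref{ito}) gives both parts of Eq.~(\ref{height}).

We can now fix the mass. Take $\ell=n^{1/3}$ and $k=\lceil(1-\epsilon)n\rceil$. For any bounded Lipschitz $\Phi$, let $\Phi_\epsilon$ be its value on the record stopped when the mass reaches $1-\epsilon$, that is, at $t_k$. For $n'\ge n$ the Markov property gives
\[
\ev[\Phi_\epsilon;N=n']=\ev\big[\Phi_\epsilon\,Q^{n'-1-k}q(Y_{t_k});\ t_k<\infty\big].
\]
By (\ref{tailN}) and (\ref{smooth}), this changes by at most $C\epsilon^{-2}n^{-7/3}$ when $n'$ increases by one. Average over $n\le n'\le(1+\delta)n$ and use (\ref{ito}):
\[
n^{4/3}\,\ev[\Phi_\epsilon;N=n]=\frac b\delta\,\nu(\Phi_\epsilon;\,1\le|\Omega|\le1+\delta)+O(\delta/\epsilon^2)+o(1).
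\]
By Brownian scaling the density of $|\Omega|$ under $\nu$ is proportional to $|\Omega|^{-4/3}$, and the law given $|\Omega|$ depends continuously on $|\Omega|$. Let $n\to\infty$ and then $\delta\to0$. The case $\Phi=1$ identifies the density at $|\Omega|=1$ as $A/b$, and in general
\begin{equation}\label{local}
\ev(\Phi_\epsilon\mid N=n)\to\nu\big(\Phi_\epsilon\bigm||\Omega|=1\big).
\end{equation}

It remains to exclude that the last $\epsilon n$ particles form a long thin top. For $j=1,2,4,\ldots\le n/4$ consider the time interval from $t_{n-2j}$ to $t_{n-j}$. Call it bad if it is completed, and either lasts longer than $\lambda j^{2/3}$ or has an endpoint $X^\pm$ move by more than $\lambda j^{1/3}$. From any initial value of $Y$ this has probability at most $Ce^{-c\lambda}$, by (\ref{tailT}) and Bernstein's inequality for $X^\pm$. The tree reaches the start of the interval with probability at most $Cn^{-1/3}$. By (\ref{smooth}), exactly $j-1$ arrivals follow its end with probability at most $C/j$. Dividing by (\ref{size}),
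\[
\pr(\text{interval $j$ is bad}\mid N=n)\le C\,(n/j)\,e^{-c\lambda}.
\]
Choose $\lambda=\lambda_0(n/j)^{1/6}$ with $\lambda_0\ge1$. First take $\lambda_0=1$ and sum over $j\le\epsilon n$. The record after $t_k$ then has duration $O(\epsilon^{1/2})$ and displacement $O(\epsilon^{1/6})$, except with a conditional probability that vanishes with $\epsilon$, uniformly in $n$. So (\ref{local}) holds with $\Phi$ in place of $\Phi_\epsilon$.

Next sum over all $j\le n/4$. These intervals cover everything after some $t_{k'}$ with $n/2\le k'\le3n/4$. By (\ref{tailT}) and (\ref{smooth}), $\pr(t_{k'}>\lambda_0n^{2/3},N=n)\le Cn^{-4/3}e^{-c\lambda_0}$. Altogether
\begin{equation}\label{ui}
\pr(T>C\lambda_0n^{2/3}\mid N=n)\le Ce^{-c\lambda_0}.
\end{equation}

The points $(x_k/\ell,t_k/\ell^2)$, $k\geq1$, are those of a Poisson process of intensity $n$ that lie between the two rescaled boundaries. In any fixed rectangle the number of Poisson points, divided by $n$, is close to the area except with exponentially small probability. This survives the conditioning on an event of probability of order $n^{-4/3}$. Since $\Omega$ is the closure of its interior and its boundary has zero area, these points converge to $\Omega$ both as a set and as a measure.

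Finally, (\ref{Xi}) and (\ref{size}) give $\ev(\Xi^p\mid N=n)\le n^{p/12}+o(1)$ for every $p$. With (\ref{ui}) this shows that $\max_k|\xi_k-x_k-ivt_k|$ is $O(n^{1/4})$ in every conditional $L^p$ norm, which is negligible even on the horizontal scale $n^{1/3}$. The convergence of the physical tree to (\ref{shape}) follows. By (\ref{ui}), so does the convergence of all moments of $H/(vn^{2/3})$ to those of $\zeta$ given $|\Omega|=1$.

To evaluate these moments note that $|\Omega|>1$ means $\zeta>(\sqrt2\sigma\mathcal A)^{-2/3}$, which for given $\mathcal A$ has $\nu$-measure proportional to $\mathcal A^{1/3}$. Given $|\Omega|=1$, therefore, $\zeta=(\sqrt2\sigma\mathcal A)^{-2/3}$ with the law of $\mathcal A$ weighted by $\mathcal A^{1/3}$. This is Eq.~(\ref{moments}). For the mean we follow \cite{KM}. By the Feynman--Kac formula, a Brownian motion with variance $2\sigma^2$, started at $y$ and stopped at $0$, has area and duration with joint Laplace transform $\Ai(\kappa y+s)/\Ai(s)$ at $(\theta,\mu)$, where $s=\mu/(\sigma\kappa)^2$. Letting $y\to0$,
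\[
\nu\big(1-e^{-\theta|\Omega|-\mu\zeta}\big)=-\kappa\,\Ai'(s)/\Ai(s).
\]
The derivative at $\mu=0$ is $\nu(\zeta e^{-\theta|\Omega|})=\gamma^2\sigma^{-4/3}\theta^{-1/3}$. By scaling, the same quantity equals $\nu(\zeta\mid|\Omega|=1)\,(A/b)\,\Gamma(1/3)\,\theta^{-1/3}$. Hence $\nu(\zeta\mid|\Omega|=1)=3^{2/3}\gamma^2\sigma^{-2/3}$, which proves Eq.~(\ref{mean}).

Some care is needed in comparing these results with simulations. Like the derivation in \cite{PP}, they concern the process in which all particles have the same size before the conformal map is applied. Their physical sizes fluctuate, although for slits they are known to be tight \cite{BPT}. We prove nothing about lattice DLA or about particles of identical physical size. The size exponent $4/3$ is close to the value of about $1.35$ in the first lattice simulations \cite{RV}, but larger simulations gave a higher value \cite{Mea84}, so this agreement is not evidence that the models share a universality class. Note also that the limit (\ref{shape}) has positive area. The number $3/2$ relates the mass of a tree to its height, and does not signal a vanishing density inside the tree.

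In summary, the relation $D=3/2$ for conformal growth on a line is the exponent in an exact limit law for trees of a prescribed mass. The law is the same for slits, discs and all the other particles considered here, which confirms for the statistics of trees the independence of particle shape expected in \cite{BPT}. The frequency of each mass is determined up to a relative error $O(n^{-2/3}\log n)$. The ratio $N/H^{3/2}$ remains random for arbitrarily large trees, and its distribution is that of the area under a Brownian excursion, up to an explicit factor.

\end{document}
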